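\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\del}{\partial}

\title{Existence of bi-Engel structures on stabilised four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed parallelisable four-manifold admits a bi-Engel structure after connected sum with sufficiently many copies of $(S^2\times S^2)\#(S^1\times S^3)$, and that $N\times S^1$ admits one for every closed orientable three-manifold $N$. Up to a free factor, every finitely presented group is the fundamental group of a closed bi-Engel manifold, and such manifolds can have arbitrarily large simplicial volume.
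\end{abstract}

\maketitle

\section{Introduction}

A plane field $\DD$ on a four-manifold is an Engel structure if $\EE=[\DD,\DD]$ has rank three and $[\EE,\EE]$ has rank four. The hyperplane field $\EE$ is then an even contact structure, and its characteristic line field $\WW$ lies in $\DD$. Engel structures exist on all closed parallelisable four-manifolds by a theorem of T.~Vogel~\cite{Vo}, and they satisfy the $h$-principles of~\cite{CP3,PV}. To find an interaction with the topology of the manifold, one therefore has to single out a special class of them.

Such a class was proposed by D.~Kotschick and T.~Vogel~\cite{KV}. A bi-Engel structure is a pair of Engel structures $\DD_\pm$ which induce the same $\EE$, orient it in opposite ways, and meet only in $\WW$. They proved that an orientable even contact structure on a closed oriented manifold comes from such a pair exactly when its characteristic flow is weakly hyperbolic, that is, has a dominated splitting on $\EE/\WW$. The three-dimensional counterparts, bi-contact structures, exist on all closed orientable three-manifolds~\cite{M2,ADN}. In dimension four examples have been scarce. The closed ones that we know from the literature~\cite{KV,M3} are $\mathrm{Sol}^4_1$-manifolds and circle bundles over three-manifolds with Anosov flows. All of these are aspherical and have vanishing simplicial volume. This raises the question whether a bi-Engel structure restricts the topology of a parallelisable four-manifold. We show that stably it does not.

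We call a bi-Engel structure \emph{oriented} if $\WW$, $\DD_+$ and $\DD_-$ are orientable. The manifold is then parallelisable. Section~\ref{s:Engel} describes these structures by cone fields and introduces two surgeries for them. Section~\ref{s:flows} is about a class of three-dimensional flows, which we call balanced, and about the bi-Engel structures obtained from thin light cones around them.

In Section~\ref{s:main} we prove our main result:

\begin{theorem}\label{t:main}
A closed connected oriented four-manifold $Z$ is spin with vanishing signature if and only if some connected sum of $Z$ with copies of $S^2\times S^2$ and $S^1\times S^3$ has an oriented bi-Engel structure. In this case
$$
Z\ \#\ n\,(S^2\times S^2)\ \#\ \big(n+\tfrac12\chi(Z)\big)(S^1\times S^3)
$$
has such a structure for all sufficiently large $n$.
\end{theorem}

This applies to every parallelisable $Z$, with $\chi(Z)=0$. The first step of the proof already gives a result without stabilisation, which covers $S^3\times S^1$ and $T^4$:

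\begin{theorem}\label{t:product}
For every closed orientable three-manifold $N$, the product $N\times S^1$ has an oriented bi-Engel structure.
\end{theorem}

The difficulty in Theorem~\ref{t:main} is to realise the image of the fundamental class of $Z$ in the homology of $\pi_1(Z)$. We encode $Z$ by a relation between Dehn twists, and turn this relation into a cyclic sequence of deformations and Dehn surgeries of three-dimensional flows. The trace of this sequence carries a bi-Engel structure away from finitely many balls. After doubling, the two surgeries of Section~\ref{s:Engel} correct the fundamental group.

Several ingredients have well known models. The light cone construction is Cartan's Lorentz prolongation, which Y.~Mitsumatsu~\cite{M3} related to bi-Engel structures in examples coming from surfaces. Our two surgeries are analogues of those of Franks--Williams~\cite{FW} and of Handel--Thurston~\cite{HT} and Foulon--Hasselblatt~\cite{FH}. The three-dimensional surgeries are smooth versions of those of Fried~\cite{Fr}. Bi-contact structures and Anosov flows on fibered three-manifolds have recently been constructed by related methods in~\cite{PS,BBMY}. The relation between Dehn twists comes from the work of Etnyre and Fuller~\cite{EF}.

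We do not know whether the stabilisation in Theorem~\ref{t:main} is ever needed for parallelisable $Z$. This question and some consequences of the theorems are discussed in Section~\ref{s:final}.

\section{Bi-Engel structures and their surgeries}\label{s:Engel}

We refer to~\cite{KV} for the basic properties of even contact and Engel structures, and to~\cite{Ge} for contact topology.

\subsection{Cone fields}

Let $\EE$ be an even contact structure on a four-manifold $M$. We always assume that $\WW$ is spanned by a vector field $W$ and that $\EE/\WW$ is oriented. The flow of $W$ acts on $\EE/\WW$. A plane field $\WW\subset\DD\subset\EE$ is an Engel structure if and only if the line $\DD/\WW$ turns with non-zero speed relative to this action.

A \emph{cone field} is a smooth field of closed convex sectors $C\subset\EE/\WW$, each bounded by two linearly independent rays. It is \emph{invariant} if the flow carries both boundary rays into the interior of $C$ with non-zero speed. The boundary rays of an invariant cone field define an oriented bi-Engel structure, and every oriented bi-Engel structure arises in this way.

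On a hypersurface $S$ transverse to $W$ we identify $\EE/\WW$ with the contact structure $\EE\cap TS$. Using flow boxes as collars, one can glue an exit boundary to an entrance boundary by any contactomorphism. The next lemma says that the cones need not match exactly.

\begin{lemma}\label{l:jump}
Let $S$ be a compact hypersurface transverse to $W$. Suppose that a cone field is smooth and invariant off $S$, up to $S$ from either side, and near $\del S$. If along $S$ the arriving cone is contained in the departing cone, then the cone field can be made smooth and invariant by a change in an arbitrarily small neighbourhood of $S$. A boundary ray which is already smooth need not be changed.
\end{lemma}

\begin{proof}
In a flow box $S\times[-\delta,\delta]$ identify the planes $\EE/\WW$ along each flow line. The boundary rays have angles $\theta_-<\theta_+<\theta_-+\pi$. The functions $\theta_+$ and $-\theta_-$ have positive derivatives along the flow and non-negative jumps at $S$. Replace them by smooth functions with positive derivatives, without changing them near the boundary of the box. The inequalities between the angles hold at both ends of the box, so they persist by monotonicity.
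\end{proof}

We shall also use the following standard fact.

\begin{lemma}\label{l:positive}
Let $W$ be a vector field, $B$ a compact set, and $\rho$ a continuous function with positive integral for every invariant probability measure supported in $B$. Then there is a smooth function $g>0$ with $Wg+\rho g>0$ on $B$.
\end{lemma}

\begin{proof}
Otherwise none of the functions $\rho+Wu$ with $u$ smooth is positive on $B$. The Hahn--Banach theorem then gives a probability measure on $B$ for which all $Wu$ have integral zero and $\rho$ has non-positive integral. This measure is invariant, a contradiction.
\end{proof}

\subsection{Sums along closed orbits}

\begin{proposition}\label{p:sum}
Let $M_1$ and $M_2$ have oriented bi-Engel structures, with closed characteristics $\gamma_1$ and $\gamma_2$. One can remove thin tubular neighbourhoods of the $\gamma_i$ and glue the boundaries, by a map isotopic to an isomorphism of $S^2$-bundles, so that the result has an oriented bi-Engel structure. The structures are unchanged away from the $\gamma_i$.
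\end{proposition}

\begin{proof}
On $\R^3$ take $\alpha=dz+\frac12(x\,dy-y\,dx)$, with the Legendrian frame $U_1=\del_x+\frac12y\del_z$, $U_2=\del_y-\frac12x\del_z$. The contact vector field with Hamiltonian $H$ is $X_H=H\del_z-(U_2H)U_1+(U_1H)U_2$, and
\begin{equation}\label{eq:hess}
[U_i,X_H]=-(U_iU_2H)\,U_1+(U_iU_1H)\,U_2 \ .
\end{equation}
The field $X_z$ generates the dilations $(x,y,z)\mapsto(\lambda x,\lambda y,\lambda^2z)$ and satisfies $[U_i,X_z]=\frac12U_i$. Put $R=((x^2+y^2)^2+z^2)^{1/4}$.

Choose Darboux coordinates on a family of discs transverse to $\gamma_i$, parametrised by $\tau\in\R/\Z$. After rescaling $W$ we have
$$
W=\del_\tau+X_{H_i}\ ,\qquad \EE=\ker(\alpha-H_i\,d\tau)\ ,
$$
where $H_i$, $U_1H_i$ and $U_2H_i$ vanish on $\gamma_i$. We arrange that $U_1,U_2$ is a positive frame, and that the cone is spanned by $U_1\pm\frac12U_2$ along $\gamma_1$ and by $U_1\pm2U_2$ along $\gamma_2$.

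Fix a large number $c$. Let $\chi=\chi_0(\log R)$ be a cutoff function which equals $1$ near the origin, with $|\chi_0'|,|\chi_0''|\le\eta$. Replace $H_1$ by $H_1-c\chi z$ and $H_2$ by $H_2+c\chi z$. We have $U_iU_j(\chi z)=\chi\,U_iU_jz+O(\eta)$. By~\eqref{eq:hess}, the infinitesimal action on the frame changes by a scalar and an error $O(c\eta)$, while $W$ changes by $O(cR)$. If $\eta$ and the support of $\chi$ are small, the old cones in $\ker\alpha$ are therefore still invariant.

Now remove the tubes $\{R<\lambda\}$, inside the region where $\chi=1$, and dilate their boundaries to $\{R=1\}$. As $\lambda\to0$, the rescaled $H_i$ converge to their parts of weight two, which do not depend on $c$, and the cones converge to the constant ones above. Use the coordinate $\sigma=c\tau$ on the first boundary and $\sigma=-c\tau$ on the second. On both of them the contact form is then $\alpha+z\,d\sigma+O(1/c)$, uniformly with its derivatives, and $W/c=\pm(\del_\sigma-X_z)+O(1/c)$. The first boundary is an exit and the second is an entrance. For large $c$, Gray's theorem gives a contactomorphism between them which is $C^1$-close to the identity. It maps the first cone into the second, and Lemma~\ref{l:jump} applies.
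\end{proof}

\begin{remark}\label{r:sum}
If $\gamma_2$ is null-homotopic, the complement of its tubular neighbourhood is $M_2\#(D^2\times S^2)$. The sum is then obtained from $M_1$ by a surgery on $\gamma_1$ followed by a connected sum with $M_2$.
\end{remark}

\subsection{Surgery along tori}

\begin{proposition}\label{p:torus}
Let $T$ be an embedded torus in an oriented bi-Engel manifold, transverse to $\EE$ and nowhere tangent to $\WW$. Suppose that $TT\cap\EE$ is contained in $\DD_+$ and is tangent to the fibers of a fibration $T\to S^1$. Let $\mu$ be a meridian of $T$ and $t$ a suitable push-off of a fiber. For one choice of sign, regluing a tubular neighbourhood of $T$ so that $\mu\pm t$ becomes the meridian gives a manifold with an oriented bi-Engel structure. The structure is unchanged away from $T$.
\end{proposition}

\begin{proof}
Thicken $T$ to a hypersurface transverse to $W$. The characteristic foliation of a surface determines the germ of the contact structure. Hence there are coordinates $x,y\in\R/\Z$ and $p$, with $T=\{p=0\}$, in which this structure is spanned by $X=\del_x+p\del_y$ and $\del_p$. Along $T$ the line $\DD_+/\WW$ is spanned by $X$, and it turns with non-zero speed along the flow. By the implicit function theorem we can move the hypersurface along the flow, fixing $T$, so that $\DD_+/\WW$ is spanned by $X$ on all of $S=\{|p|\le p_0\}$.

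The line $\DD_-/\WW$ is spanned by $\del_p+mX$ for a function $m$ on $S$. Suppose that the lines in the cone are $\R X$ and those spanned by $\del_p+nX$ with $n\le m$; in the other case reverse the sign of $f$ below. Invariance is an open condition. Hence, for some $\delta>0$, we can enlarge the cones in a flow box on the departing side of $S$, keeping them invariant, so that $m$ is replaced by $m+\delta$ over $\{|p|\le p_0/2\}$.

Let $f_0$ decrease from $0$ to $-1$, with $f_0'$ even, negative on $(-1,1)$ and zero elsewhere. For small $w$ put $f(p)=f_0(p/w)$, and reglue along $S$ by
$$
\Phi(x,y,p)=\Big(x+f(p),\ y+\int_{-w}^p sf'(s)\,ds,\ p\Big) \ .
$$
This map is the identity for $|p|\ge w$, and it effects the required surgery. It satisfies $\Phi_*X=X$ and $\Phi_*\del_p=\del_p+f'X$. By Lemma~\ref{l:jump} it suffices to check that $m+f'\le m\circ\Phi+\delta$ for $|p|\le w$. Choose $d>0$ such that, for all small $w$, we have $|m\circ\Phi-m|\le\delta$ wherever $f$ is within $d$ of an integer. At these points the inequality holds because $f'\le0$. At the remaining points $f'$ tends uniformly to $-\infty$ as $w\to0$.
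\end{proof}

\section{Balanced flows}\label{s:flows}

\subsection{Definition and existence}

Let $V,X,Y$ be a framing of a closed three-manifold $N$. In the frame $X,Y$ the linearised flow of $V$ on $TN/\R V$ is given by $\dot w=Aw$, where the columns of $A$ are the coefficients of $[X,V]$ and $[Y,V]$ modulo $V$. We call the frame \emph{adapted} if both off-diagonal entries of $A$ are positive. This means that the flow carries the boundary of the quadrant spanned by $X$ and $Y$ into its interior with non-zero speed. The planes $\langle V,X\rangle$ and $\langle V,Y\rangle$ then form a bi-contact structure.

By~\cite{ET,M1}, see also~\cite{KV}, an adapted frame exists if and only if $TN/\R V$ has a dominated splitting $E^u\oplus E^s$ into orientable line bundles. The line $E^u$ passes through the interior of the quadrant, and $E^s$ misses the quadrant. For an invariant probability measure we denote by $r_u>r_s$ the mean logarithmic growth rates on $E^u$ and $E^s$.

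\begin{definition}
A vector field with an adapted frame is \emph{balanced} if
\begin{equation}\label{eq:bal}
2r_u>r_s\qquad\text{and}\qquad 2r_s<r_u
\end{equation}
for all invariant probability measures.
\end{definition}

It is enough to test ergodic measures, and rescaling $V$ has no effect. The condition is $C^1$-open, because $E^u$ and $E^s$ depend continuously on $V$ and limits of invariant measures are invariant.

Suppose that near a closed orbit there are coordinates $(x,u,s)\in S^1\times\R^2$ with $V=\del_x+O(R)$, where now $R^2=u^2+s^2$. Let $\chi=\chi_0(\log R)$ be a cutoff function with values in $[0,1]$, equal to $1$ near the orbit, and with $|\chi_0'|\le\eta$. A \emph{radial modification} replaces $V$ by
$$
V+c\,\chi\,(u\del_u+s\del_s) \ .
$$
It changes $A$ by $c\chi I+O(\eta)+O(R)$. For $c$ in a bounded interval, the error can be made arbitrarily small by the choice of $\chi$.

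\begin{lemma}\label{l:exist}
Every closed orientable three-manifold has a balanced vector field.
\end{lemma}

\begin{proof}
By~\cite{ADN} there is a bi-contact structure consisting of oriented plane fields, and so a vector field $V$ with an adapted frame. There is a $\delta>0$ with $r_u-r_s\ge\delta$ for all invariant measures. An ergodic measure with $2r_u\le r_s$ therefore has $r_s<r_u\le-\delta$. An ergodic measure with two negative exponents is carried by an attracting closed orbit, by Pesin theory; compare~\cite{Ka}. Only finitely many closed orbits have $r_u\le-\delta$. Otherwise a limit of their measures would have an ergodic component with $r_u<0$, so that they would accumulate on an attracting closed orbit, which is impossible.

Near each offending orbit, rescale $V$ and choose Floquet coordinates in which
$$
V=\del_x+r_u\,u\del_u+r_s\,s\del_s+O(R^2) \ .
$$
Make a radial modification with $c$ slightly smaller than $-r_u$. If the error and the support are small, the frame stays adapted and $R$ still decreases along the flow in a tube containing the support. Thus the ergodic measures remain the same, and the exponents $r_u+c$, $r_s+c$ of the orbit now satisfy~\eqref{eq:bal}. The same argument for $-V$ takes care of the second inequality.
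\end{proof}

\subsection{Thin Lorentz prolongations}\label{ss:thin}

Let $V$ be balanced, with adapted frame $X,Y$. On $N\times\R$ put
\begin{equation}\label{eq:U}
\ell=\cos t\,X+\sin t\,Y\ ,\qquad U=V+\eps(\sin t\,X-\cos t\,Y)\ ,
\end{equation}
and let $\DD_\eps=\langle\del_t,U\rangle$ and $\EE_\eps=\langle\del_t,U,\ell\rangle$. We have $[\del_t,U]=\eps\ell$ and $[\del_t,\ell]\notin\EE_\eps$. Hence $\EE_\eps$ is an even contact structure for all $\eps$, and $\DD_\eps$ is an Engel structure inducing it for $\eps\ne0$. The characteristic foliation is spanned by a vector field $W_\eps=U+f\del_t$ which depends smoothly on $\eps$.

Consider $\eps=0$, and regard $t$ as the coordinate on the circle of rays in $TN/\R V$. The flow induced by $V$ on rays is tangent to $\EE_0$ and preserves it, so it is the flow of $W_0$. It is transverse to the levels $t\in\frac\pi2\Z$. These levels cut $N\times\R$ into \emph{attracting blocks}, where $t\in[0,\frac\pi2]$ modulo $\pi$, and \emph{repelling blocks}. The invariant measures in these blocks are carried by the graphs of $E^u$ and $E^s$ respectively.

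The plane field $\DD_0$ is integrable, and hence invariant. Therefore the slope $n$ of a line $\R(\ell+n\del_t)$ in $\EE_0/\R W_0$ evolves by an affine equation
\begin{equation}\label{eq:slope}
\dot n=q-\rho n \ .
\end{equation}
Here $\rho$ is the growth rate on $\EE_0/\DD_0$ minus that on $\DD_0/\R W_0$. The first of these bundles is the tautological line $\R\ell$. The second is the tangent line to the circle of rays, which consists of the linear maps from $\R\ell$ to $TN/\langle V,\ell\rangle$. So the mean of $\rho$ is $r_u-(r_s-r_u)=2r_u-r_s$ on the graph of $E^u$, and $2r_s-r_u$ on the graph of $E^s$.

By~\eqref{eq:bal} and Lemma~\ref{l:positive} there is a function $g>0$ on each block such that $W_0g+\rho g$ is positive on the attracting blocks and negative on the repelling ones. Put $m=Kg$ on the attracting blocks and $m=-Kg$ on the repelling ones. For large $K$ we have
\begin{equation}\label{eq:m}
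W_0m+\rho m>|q| \ .
\end{equation}

\begin{lemma}\label{l:cone}
Fix $K$ as above, let $\eps\neq0$ be small, and let $\sigma=\pm1$ be its sign. The cone spanned by $\sigma\del_t$ and $\ell-\sigma m\del_t$ in $\EE_\eps/\R W_\eps$ is invariant on each block. Between blocks the arriving cone is contained in the departing one.
\end{lemma}

\begin{proof}
Since $[\sigma\del_t,W_\eps]\equiv|\eps|\ell$ modulo $\del_t$, the first ray is carried into the cone. Apart from this ray, the cone is given by $\sigma n\ge-m$. For $\eps=0$, equations~\eqref{eq:slope} and~\eqref{eq:m} show that $\sigma n+m$ has positive derivative where it vanishes. This condition on the second ray is open, so it holds for small $\eps$. Finally, the flow passes from repelling to attracting blocks, and so $m$ jumps upwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Apply Lemmas~\ref{l:exist}, \ref{l:cone} and~\ref{l:jump}, with $t\in\R/2\pi\Z$.
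\end{proof}

\begin{remark}\label{r:orbit}
A hyperbolic closed orbit of $V$ lifts to a closed orbit of $W_0$ in each attracting block. The lift has exponents $r_u$, $r_s$ and $r_s-r_u$, so it is hyperbolic and persists for small $\eps$.
\end{remark}

We call the boundary of an oriented bi-Engel manifold \emph{admissible} if $W$ points outwards and each boundary component $S$ has a balanced vector field $V_S$, with adapted frame $X,Y$, such that $\EE\cap TS=\langle V_S,X\rangle$ and $\pm V_S\notin C$.

\begin{lemma}\label{l:double}
The double of a compact oriented bi-Engel manifold with admissible boundary has an oriented bi-Engel structure. On both halves it induces the given even contact structure.
\end{lemma}

\begin{proof}
On the second copy reverse $W$ and keep the orientation of $\EE/\WW$. The sector $\bar C$ between $C$ and $-C$, in the positive direction from $C$, is an invariant cone field for $-W$.

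Between the two copies of $S$ insert $S\times[0,2\pi]$, with the prolongation of $V_S+\eps Y$. At both ends $U=V_S$, $\ell=X$ and $f>0$, so the contact structure there is the given one. The proof of Lemma~\ref{l:cone} applies. As $\del_t\equiv-V_S/f$ modulo $W_\eps$ at the ends, the cones there are spanned by $-\sigma V_S$ and $X+\sigma(m/f)V_S$.

After changing the signs of both $X$ and $Y$ if necessary, $X$ and $C$ lie on the same side of $\R V_S$. As $K\to\infty$, the cone at $t=0$, where $m=Kg$, exhausts this side. The cone at $t=2\pi$, where $m=-Kg$, shrinks to the ray of $-\sigma V_S$. Choose $\sigma$ so that this ray lies in the interior of $\bar C$. Then take $K$ large and $|\eps|$ small, and apply Lemma~\ref{l:jump}.
\end{proof}

\subsection{Changing the three-manifold}

\begin{definition}\label{d:refill}
A \emph{refilling} from a balanced $(N,V,X,Y)$ to a balanced $(N',V',X',Y')$ consists of solid tori $\nu\subset N$, $\nu'\subset N'$ and an identification of neighbourhoods of the closures $P$ of their complements, under which the framings agree. We require that:
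\begin{enumerate}
\item[(i)] the flows enter $\nu$ and $\nu'$ transversely, and all orbits in them converge to the cores, which are hyperbolic attracting closed orbits;
\item[(ii)] the meridians of $\nu$ and $\nu'$ meet once on $\del P$;
\item[(iii)] on $\del P$ we have $E^s(V)=\R\ell(t_s)$ and $E^s(V')=\R\ell(t_s')$ with $\frac\pi2<t_s'<t_s<\pi$.
\end{enumerate}
A \emph{cycle} is a finite cyclic sequence of refillings and of smooth paths of balanced vector fields with adapted frames. Its \emph{trace} is the closed four-manifold built from a product for each path and the trace of the Dehn surgery for each refilling.
\end{definition}

\begin{proposition}\label{p:cycle}
Remove from the trace of a cycle one open ball for each refilling. The result has an oriented bi-Engel structure with admissible boundary. Given any sufficiently small $\eps>0$, one can arrange that $\DD_+=\DD_\eps$ over every open set on which the cycle is constant, and on one attracting block of the initial flow.
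\end{proposition}

\begin{proof}
For a path $(V_\lambda,X_\lambda,Y_\lambda)$, define $U$ by~\eqref{eq:U} with $\lambda=\lambda(t)$ varying over a long interval, and constant for a few turns at the ends. Put $\ell=\eps^{-1}\del_tU$, $\DD_+=\langle\del_t,U\rangle$ and $\EE=\langle\del_t,U,\ell\rangle$. By compactness of the path, finitely many choices of $m$ suffice for~\eqref{eq:m}, and Lemma~\ref{l:cone} holds with the same $\eps>0$ for all $\lambda$. Fix this $\eps$, and let the derivatives of $\lambda(t)$ be very small. On each block the structure is then close to one with constant $\lambda$. Hence the conclusion of Lemma~\ref{l:cone} still holds.

For a refilling use
$$
\big(N\times\{t\le0\}\big)\ \cup\ \big(P\times[0,\tfrac\pi2]\big)\ \cup\ \big(N'\times\{t\ge\tfrac\pi2\}\big) \ ,
$$
with the function $m$ of $N$ on the middle piece. The formulas define the structure on a slightly larger manifold, and we smooth the cones by Lemma~\ref{l:jump}. The union is the trace of the surgery with the interior of its two-handle removed. The boundary created in this way is the three-sphere
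$$
S=\big(\nu\times\{0\}\big)\cup\big(\del P\times[0,\tfrac\pi2]\big)\cup\big(\nu'\times\{\tfrac\pi2\}\big) \ .
$$
The flow exits through all three faces, and we round the corners transversely to it.

It remains to prove admissibility. First let $\eps=0$. The line field $\DD_0\cap TS$ is unaffected by the rounding, since $\DD_0$ is invariant. It is spanned by a vector field $V_S$ whose orbits follow $-V'$ out of $\nu'$, cross $\del P\times[0,\frac\pi2]$ along $-\del_t$, and follow $V$ into $\nu$. Its only ergodic measures are on the two cores, and they satisfy~\eqref{eq:bal}. The normal bundle of $V_S$ is identified with that of $V$ or $V'$ by projection. In it the contact structure is the line $\R\ell(t)$, where $t$ is the last coordinate of the point of $S$.

Transport $E^s(V)$ from $\nu$ and $E^s(V')$ from $\nu'$ by the flow of $V_S$. Off the cores the two line fields are transverse, by (iii). A line different from the strong stable one converges to the weak direction as its base point approaches an attracting core. Both line fields therefore extend continuously to $S$. They form a dominated splitting, with $E^s(V)$ as $E^s(V_S)$ and $E^s(V')$ as $E^u(V_S)$.

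The contact structure is transverse to both. On the middle face this is clear. In $\nu$ it is $\R\ell(0)$, which differs from $E^s(V)$. The transported $E^s(V')$ starts on $\del\nu$ at an angle between $\frac\pi2$ and $t_s$. It can cross neither $E^s(V)$ nor the level $t=0$, so it never equals $\R\ell(0)$. The argument in $\nu'$ is symmetric.

In each of the two sectors bounded by the splitting, the flow moves lines from $E^s(V_S)$ towards $E^u(V_S)$. It must cross the contact plane in this direction, and it does so with non-zero speed. We can therefore replace one member of an adapted frame for $V_S$ by a vector field $X$ in the contact plane.

These properties are open. For small $\eps>0$ they hold for the contact structure on $S$ and the line field $\DD_+\cap TS$. Turning this line field slightly out of the cone, within the contact structure, gives admissibility.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

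We first represent a spin four-manifold by a relation between Dehn twists which preserve a vector field.

\begin{lemma}\label{l:LF}
Let $Z$ be a closed connected spin four-manifold. There are a compact oriented surface $\Sigma$ of positive genus with connected boundary, a nowhere zero vector field $v$ on $\Sigma$, and simple closed curves $a_1,\dots,a_k$, $k\geq 1$, of winding number zero with respect to $v$, with the following property. For suitable right or left Dehn twists $\tau_j$ along the $a_j$, the product $\tau_1\cdots\tau_k$ is isotopic to the identity relative to $\del\Sigma$, and
\begin{equation}\label{eq:Z}
Z=L\cup(\Sigma\times D^2)\cup(\del\Sigma\times D^3) \ ,
\end{equation}
where $L$ is the achiral Lefschetz fibration over the disc defined by this word. Here $\Sigma\times D^2$ completes $L$ to a fibration over $S^2$.
\end{lemma}

\begin{proof}
We follow~\cite[Section 5]{EF} and keep track of winding numbers. Let $Z_1$ be the union of the handles of index at most two, and let $Z_2$ be its complement with the reversed orientation. Then $Z_2$ is the product of a surface and a disc. By Harer's theorem, proved also in~\cite{EF}, $Z_1$ has an achiral Lefschetz fibration over the disc with bounded fibers.

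Choose a vector field on the fiber of $Z_1$ which induces the spin structure. As the spin structure extends over the two-handles, all vanishing cycles have even winding number. Stabilising once positively and once negatively, and sliding a vanishing cycle over the two new ones, changes its winding number by $\pm2$, with either sign, and preserves its framing relative to the page~\cite[Section 5]{EF}. In any stabilisation the vector field extends over the new one-handle so that the new vanishing cycle has winding number zero. We can thus make all winding numbers zero.

The vector field is then preserved by the monodromy, up to homotopy relative to the boundary. It gives a section of the plane field of the open book on $\del Z_1$ whose zero set is the binding. This plane field therefore has Euler class zero, and the same holds for the open book on $\del Z_2=\del Z_1$. As $H^2(\del Z_2)$ is torsion-free, the two plane fields are homotopic outside a ball. By the theorem of Giroux and Goodman~\cite{GG}, the open books become isotopic after plumbings with positive and negative Hopf bands. These plumbings extend to stabilisations of the two fibrations. After further simultaneous ones, the common page $\Sigma$ has positive genus and connected boundary, and there is at least one vanishing cycle.

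We now have vector fields $v_1$, $v_2$ on $\Sigma$ such that the vanishing cycles of $Z_i$ have winding number zero for $v_i$. Both are preserved by the monodromy relative to the boundary. Their difference, a map $\Sigma\to S^1$, therefore extends over $\del Z_2$, and hence over $Z_2$. So it has degree zero on the vanishing cycles of $Z_2$, and we can take $v=v_1$. Gluing the two fibrations along their pages gives a fibration over $S^2$ whose complement in $Z$ is $\del\Sigma\times D^3$. Let $L$ be the part over a disc containing all critical values.
\end{proof}

Note that $\pi_1(L)\to\pi_1(Z)$ is an isomorphism, since~\eqref{eq:Z} only adds a two-handle along a null-homotopic loop and handles of higher index.

The geodesic flow of a hyperbolic surface has a standard adapted frame, consisting of the horizontal normal and the vertical vector field, in which $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We call a framing \emph{nearly geodesic} if
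$$
\Big\|A-\begin{pmatrix}\kappa&1\\1&\kappa\end{pmatrix}\Big\|<\frac1{20}
$$
for some function $\kappa$ with values in $[-2,0]$. In this case the angles between $E^u$, $E^s$ and $X+Y$, $X-Y$ respectively are less than $\frac1{30}$. The growth rates on these lines are then within $\frac1{10}$ of $\kappa+1$ and $\kappa-1$. Hence nearly geodesic framings are balanced.

Fix a hyperbolic metric $g_0$ on $\Sigma$ with geodesic boundary. The angle $\psi$ with $v$ identifies the unit tangent bundle with $\Sigma\times\R/2\pi\Z$.

\begin{proposition}\label{p:geodesic}
Let $d$ be sufficiently large. Let $\hat\Sigma$ be a closed hyperbolic surface containing $(\Sigma,g_0)$, and $N_0$ a $d$-fold fiberwise cover of its unit tangent bundle which restricts to $\Sigma\times\R/2\pi d\Z$ over $\Sigma$. Then there is a cycle with $k$ refillings which starts at the geodesic flow on $N_0$ and is constant over $\hat\Sigma\setminus\Sigma$. Its trace $M_0$ is obtained from $N_0\times S^1$ by replacing $\Sigma\times D^2\subset\Sigma\times T^2$ with $L$.
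\end{proposition}

\begin{proof}
\emph{Step 1: Slowly varying metrics.} Let $\mathcal M$ be the space of pairs $(g,w)$ which equal $(g_0,v)$ near $\del\Sigma$, where $g$ is a hyperbolic metric and $w$ is a nowhere zero vector field homotopic to $v$ relative to the boundary. This space is simply connected, because Teichm\"uller space, the identity component of the diffeomorphism group~\cite{ES}, and the space of such $w$ are contractible.

For a diffeomorphism $\varphi$ supported in the interior of $\Sigma$, a \emph{$\varphi$-path} is a path $(g_\theta,w_\theta)$, $\theta\in[0,1]$, in $\mathcal M$ from $(g_0,v)$ to $\varphi^*(g_0,v)$, constant near its ends. At a point $(q,\psi)\in\Sigma\times[0,2\pi d]$ put $\theta=\psi/2\pi d$. Take the geodesic vector field of $g_\theta$ and its standard frame, at the unit vector which makes the angle $\psi$ with $w_\theta$. This framing descends to the mapping torus of $\varphi$, which we insert into $N_0$ in place of the part over $\Sigma$. Its matrix $A$ differs from that of the geodesic flow by $O(1/d)$, uniformly over compact families of paths.

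\emph{Step 2: Inserting the twists.} Start with the constant path, and suppose that a $(\tau_1\cdots\tau_{j-1})$-path has been constructed. The curve $a_j$ is neither null-homotopic nor parallel to $\del\Sigma$, because its winding number is zero. Deform the path so that on some interval $J$ it has a constant value $(g,w)$, with $w$ the unit field tangent to the equidistant curves in a collar of the closed geodesic isotopic to $a_j$. Let $x\in\R/l\Z$ and $y$ be Fermi coordinates on this collar.

Let $\beta(\theta)$ and $b(y)$ increase from $0$ to $1$ inside $J$ and inside the collar. Over $J$, pull back $(g,w)$ in the collar by
$$
(x,y)\longmapsto\big(x\pm l\,\beta(\theta)\,b(y),\ y\big) \ .
$$
This changes nothing near the boundary of the collar. For $\beta=1$ and the appropriate sign the map represents $\tau_j$, and we pull back the rest of the path by it. The result is a $(\tau_1\cdots\tau_j)$-path.

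After $k$ steps we use the isotopy from $\tau_1\cdots\tau_k$ to the identity, and the simple connectivity of $\mathcal M$, to return to the constant path. All these choices are independent of $d$. For large $d$ the deformations therefore give paths of nearly geodesic framings. It remains to connect the framings before and after the insertion of a twist.

\emph{Step 3: Concentrating a twist.} Over the collar and $J$, the framing before the insertion lives on $\R/l\Z\times Q$, where $Q$ is a rectangle with coordinates $(y,\psi)$. It is invariant under $\del_x$. We indicate projections to $Q$ by a subscript.

Let $\Omega$ be a two-form with compact support in the interior of $Q$ and integral $\pm l$. Replace $\R/l\Z\times Q$ by the circle bundle with a connection of curvature $\Omega$ which is identified with the trivial one near $\del Q$. Transfer invariant vector fields by keeping their horizontal and vertical components. We call this \emph{twisting by $\Omega$}. It changes $[X,V]$ by $\pm\Omega(X_Q,V_Q)\del_x$, and similarly for $Y$. Modulo $V$, the vector $\del_x$ has length $O(|V_Q|)$. Hence $A$ changes by
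\begin{equation}\label{eq:twist}
O\big(|\Omega|\,|V_Q|^2\big) \ .
\end{equation}
The insertion in Step~2 is twisting by the curvature $\Omega_0$ of $dx\pm l\beta\,db$, and $\Omega_0=O(1/d)$.

Choose a point of $Q$ with $y=0$ and $\psi\in2\pi\Z$. The circle over it is a closed orbit, and it is a copy of $a_j$ in a fiber $\Sigma\times\{\psi\}$. There are coordinates $(u,s)$ centred at this point with $V=\del_x+u\del_u-s\del_s+O(R^2)$. Remove the last term near the orbit by a $C^1$-small deformation, and then make radial modifications with $c$ decreasing from $0$ to $-2$. This is a path of nearly geodesic framings which are invariant under $\del_x$ and have $V_Q=O(R)$. At its end
$$
V=\del_x-u\del_u-3s\del_s
$$
on a neighbourhood of a solid torus $\nu=\{R\le R_0\}$.

Since $R^{-2}$ is not integrable in the plane, for any $\eta>0$ there is a form $\Omega_1$, supported in $\{0<R<R_0\}$, with $|\Omega_1|\le\eta R^{-2}$ and the same integral as $\Omega_0$. Starting from the framing after the insertion, deform $\Omega_0$ linearly into $\Omega_1$. Then follow the above path, twisted by $\Omega_1$. By~\eqref{eq:twist}, all these framings are nearly geodesic if $d$ is large and $\eta$ is small. The final vector field $V'$ agrees with $V$ outside $\nu$, and conditions (i) and (ii) of Definition~\ref{d:refill} hold. In the twisted solid torus, the matrix of the linearised flow in the frame $\del_u,\del_s$ is $\mathrm{diag}(-1,-3)+O(\eta)$. So on $\del\nu$ the line $E^s(V')$ is within $O(\eta)$ of $E^s(V)=\R\del_s$.

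To obtain (iii), consider
$$
F=s\,(s^2+u^6)^{-1/3}\ ,\qquad \del_sF=\big(\tfrac13s^2+u^6\big)(s^2+u^6)^{-4/3}>0 \ .
$$
Off the core the vector field $F\del_u$ commutes with $V$, so it acts on the torus of orbits entering $\nu$. As $[\del_s,F\del_u]=(\del_sF)\del_u$, its time $\vartheta$ map tilts the line field $\R\del_s$ everywhere by a non-zero angle, for small $\vartheta\ne0$, to the side determined by the sign of $\vartheta$. A small deformation of $V$ in a shell inside $\nu$ composes the holonomy through the shell with this map. We fix $\vartheta$ with the sign required by (iii), and then choose $\eta$ so small that (iii) holds.

\emph{Step 4: The trace.} The $j$-th refilling attaches a two-handle along $a_j$ in a fiber, with framing $\pm1$ relative to the fiber, and multiplies the monodromy by $\tau_j$. The part of the trace over $\Sigma$ is thus an achiral Lefschetz fibration over $T^2$ with the same vanishing cycles as $L$. It is trivial over the initial circle, and over the circle $\theta=0$, because the initial point of the paths was kept fixed. This is the asserted description of $M_0$.
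\end{proof}

We now choose $\hat\Sigma$ and $N_0$. Take $d$ large and even, and $\hat\Sigma$ with Euler characteristic $-d$. There is then a retraction $\hat\Sigma\to\Sigma$ which is constant on two disjoint one-holed tori $\Sigma_1,\Sigma_2\subset\hat\Sigma\setminus\Sigma$ with geodesic boundaries. Choose simple closed geodesics $a,b\subset\Sigma_1$ meeting once, and a non-separating simple closed geodesic $c\subset\Sigma_2$. Fiberwise covers of degree $d$ exist because $d$ divides the Euler characteristic, and they form a torsor over $H^1(\hat\Sigma;\Z/d)$. We can therefore choose $N_0$ with the prescribed restriction to $\Sigma$, and such that $a$, $b$ and $c$, traversed once, lift to closed orbits. Let $\Lambda$ be a lift of $c$.

Put $G=\pi_1(N_0)$, let $h\in G$ be the class of the fiber, and let $G_0$ be the kernel of the map $G\to\pi_1(\Sigma)$ induced by the retraction.

\begin{lemma}\label{l:orbits}
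Each of the groups $G_0$ and $G$ is normally generated in $G$ by finitely many closed orbits of the geodesic flow different from $\Lambda$. They can be chosen so that those lying over $\Sigma_1$ already kill $h$ in the fundamental group of the part of $N_0$ over $\Sigma_1$.
\end{lemma}

\begin{proof}
The group $G$ acts on the universal cover $\R$ of the circle at infinity $\R/\Z$. A non-trivial element with a fixed point is conjugate to a power of a closed orbit. Let $\alpha,\beta\in G_0$ be the elements with fixed points which project to the generators $a,b$ of $\pi_1(\Sigma_1)$. They move every point by less than $1$. They have no common fixed point, so the orbits of $\langle\alpha,\beta\rangle$ are unbounded in both directions. Consequently every orbit meets every open interval of length one.

Let $x$ be an attracting fixed point of $\alpha$. Its basin $I$ is an open interval of length one. Given $\gamma\in G$, choose $\omega\in\langle\alpha,\beta\rangle$ with $\gamma\omega(x)\in I$. For large $n$ the element $\gamma\omega\alpha^n$ is non-trivial and maps a compact subinterval of $I$ into itself. So it is conjugate to a power of a closed orbit. The corresponding geodesic passes close to $a$, and hence this orbit is not $\Lambda$. If $\gamma\in G_0$, then the orbit lies in $G_0$, because $\pi_1(\Sigma)$ is torsion-free. If $\gamma=h$, the whole argument takes place over $\Sigma_1$.

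Apply this to a finite normal generating set containing $h$, and add the orbits $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A manifold with an oriented bi-Engel structure is parallelisable, so the conditions on $Z$ are necessary. Conversely, let $Z$ be spin with vanishing signature, and put $\pi=\pi_1(Z)$. We first construct a closed bi-Engel manifold $M$, and then identify it stably.

Apply Proposition~\ref{p:cycle} to the cycle of Proposition~\ref{p:geodesic}. This gives an oriented bi-Engel structure with admissible boundary on the complement of $k$ balls in $M_0$. By Remark~\ref{r:orbit}, we can take $\eps$ so small that all the orbits of Lemma~\ref{l:orbits} are represented by closed characteristics in a block of the initial flow, away from the torus $T=\Lambda\times S^1$.

Near $T$ the cycle is constant, so $\DD_+=\DD_\eps$ there. The tangent plane of $T$ is $\langle V,\del_t\rangle$. By~\eqref{eq:U} it does not contain $W_\eps$, and it meets $\EE_\eps$ in $\R\del_t\subset\DD_\eps$. Thus Proposition~\ref{p:torus} applies. Let $M_0'$ be the result of this surgery on $M_0$. Lemma~\ref{l:double} now gives an oriented bi-Engel structure on
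$$
M_0'\ \#\ \overline{M_0'}\ \#\ (k-1)(S^1\times S^3) \ .
$$

The balanced flow on $S^3$ found in the proof of Proposition~\ref{p:cycle} has a hyperbolic closed orbit. Its prolongation is a bi-Engel structure on $S^3\times S^1$ with a null-homotopic closed characteristic in each of the two attracting blocks. By Proposition~\ref{p:sum} and Remark~\ref{r:sum}, we can therefore perform a surgery on any closed characteristic, at the cost of a summand $S^1\times S^3$. We do this in $M_0'$ for the orbits normally generating $G_0$, and in $\overline{M_0'}$ for those normally generating $G$. Let $M$ be the resulting bi-Engel manifold.

We compute its fundamental group. The group $\pi_1(M_0)$ is the quotient of $G\times\Z$ by the normal closure of the $a_j$. The vertical torus in $N_0$ over a simple closed curve meeting $c$ once meets $\Lambda$ once. So in the complement of $T$ the meridian $\mu$ is a commutator of a fiber and another loop. As $\hat\Sigma\setminus c$ is connected, this fiber is freely homotopic there to a fiber over $\Sigma_1$. Our surgeries therefore kill $\mu$, by Lemma~\ref{l:orbits}, and the torus surgery then kills the factor $\Z$. Hence the first summand contributes $\pi_1(\Sigma)/\langle\!\langle a_1,\dots,a_k\rangle\!\rangle=\pi$, and the second contributes the trivial group. Thus $\pi_1(M)=\pi*F_p$, with $F_p$ free of some rank $p$.

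Topologically, we may regard all connected sums as being made away from $L$. Then $L$ is contained in both $M$ and $Z$. The projection $\del L=\del(\Sigma\times D^2)\to\Sigma$ extends over the complement of $L$ in $Z$, by~\eqref{eq:Z}. It also extends over the complement in $M$. Indeed, on $N_0\times S^1$ we use the retraction, which is constant near $T$ and kills the loops on which we performed surgery, and on all other summands we use a constant map. These maps, together with $\pi_1(L)=\pi$, define maps from $M$ and $Z$ to $B\pi$. On $\pi_1(M)$ the induced homomorphism is the projection onto $\pi$.

Choose a spin structure on $M$. Its restriction to $L$ extends to $Z$, because $Z$ is spin and $H^1(Z;\Z/2)\to H^1(L;\Z/2)$ is an isomorphism. The difference $[M]-[Z]\in\Omega_4^{\mathrm{spin}}(B\pi)$ is represented by the union of the two complements of $L$, so it comes from $\Omega_4^{\mathrm{spin}}(\Sigma)$. Since $\Sigma$ is homotopy equivalent to a wedge of circles and $\Omega_3^{\mathrm{spin}}=0$, the latter group is detected by the signature. Both $M$ and $Z$ have signature zero, and so $[M]=[Z]$. The vanishing of $\Omega_3^{\mathrm{spin}}$ also shows that $\Omega_4^{\mathrm{spin}}(B(\pi*F_p))\to\Omega_4^{\mathrm{spin}}(B\pi)$ is an isomorphism. Hence $M$ and $Z\#p(S^1\times S^3)$ are spin bordant over their common fundamental group.

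By Kreck's theorem~\cite[Theorem~C]{Kr}, two closed spin four-manifolds with the same fundamental group which are spin bordant over its classifying space are stably diffeomorphic. Thus there are $i,i'$ with
\begin{equation}\label{eq:stable}
M\ \#\ i\,(S^2\times S^2)\ \cong\ Z\ \#\ p\,(S^1\times S^3)\ \#\ i'(S^2\times S^2) \ .
\end{equation}

Finally, $M$ has a null-homotopic closed characteristic, left over from a copy of $S^3\times S^1$. A further sum with $S^3\times S^1$ along it adds a summand $S^1\times S^3$ and an $S^2$-bundle over $S^2$. This bundle is trivial, because the result is spin. Again a null-homotopic closed characteristic is left over. So $M\#j(S^2\times S^2)\#j(S^1\times S^3)$ has an oriented bi-Engel structure for every $j\geq 0$. For $j\ge i$ this manifold is, by~\eqref{eq:stable}, a connected sum of $Z$ with $n=i'+j-i$ copies of $S^2\times S^2$ and some copies of $S^1\times S^3$. Its Euler characteristic vanishes, so the number of the latter is $n+\frac12\chi(Z)$.
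\end{proof}

\section{Examples and further discussion}\label{s:final}

\subsection{Fundamental groups and simplicial volume}

\begin{corollary}
For every finitely presented group $\pi$ and all sufficiently large $p$, the group $\pi*F_p$ is the fundamental group of a closed bi-Engel manifold. Every closed connected spin four-manifold with vanishing signature receives a map of degree one from a closed bi-Engel manifold. In particular, the simplicial volumes of closed bi-Engel manifolds are unbounded.
\end{corollary}

\begin{proof}
For the first statement apply Theorem~\ref{t:main} to the boundary of a regular neighbourhood of a presentation complex in $\R^5$. For the second, collapse the additional summands. For the third, let $Z$ be a product of two surfaces of large genus.
\end{proof}

\subsection{Connected sums}

If $M_1$ and $M_2$ have oriented bi-Engel structures with null-homotopic closed characteristics, then $M_1\#M_2\#(S^2\times S^2)$ has an oriented bi-Engel structure, by Proposition~\ref{p:sum} and Remark~\ref{r:sum}. Starting from the structure on $S^3\times S^1$ used above, one obtains bi-Engel structures on $n(S^2\times S^2)\#(n+1)(S^1\times S^3)$ for all $n\ge0$. For $Z=S^4$ the conclusion of Theorem~\ref{t:main} therefore holds without restriction on $n$.

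\subsection{Rigidity of characteristic curves}

The members of a bi-Engel structure make no full turns around $\WW$. As observed in~\cite{KV}, it follows from the work of Bryant and Hsu~\cite{BH} that all their characteristic curves are rigid, and this was put forward there as a possible hint towards a notion of tightness. Theorem~\ref{t:main} shows that the absence of full turns imposes no condition on a parallelisable four-manifold which survives stabilisation.

Our proof gives no useful bound on $n$, since both the degree $d$ and the appeal to stable diffeomorphism are uncontrolled. It also does not prescribe the homotopy class of the induced parallelisation. Whether every closed parallelisable four-manifold has a bi-Engel structure remains open. By Theorems~\ref{t:main} and~\ref{t:product}, any obstruction would have to vanish on all products $N\times S^1$ and disappear under stabilisation.

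\begin{thebibliography}{99}

\bibitem{ADN}
M.~Asaoka, E.~Dufraine and T.~Noda, {\em Homotopy classes of total foliations}, Comment.~Math.~Helv.~{\bf 87} (2012), 271--302.

\bibitem{BBMY}
F.~B\'eguin, C.~Bonatti, B.~Ma and B.~Yu, {\em Construction of Anosov flows on fibered hyperbolic $3$-manifolds}, arXiv:2603.06105.

\bibitem{BH}
R.~Bryant and L.~Hsu, {\em Rigidity of integral curves of rank $2$ distributions}, Invent.~Math.~{\bf 114} (1993), 435--461.

\bibitem{CP3}
R.~Casals, J.~L.~P\'erez, \'A.~del Pino and F.~Presas, {\em Existence $h$-principle for Engel structures}, Invent.~Math.~{\bf 210} (2017), 417--451.

\bibitem{ES}
C.~J.~Earle and A.~Schatz, {\em Teichm\"uller theory for surfaces with boundary}, J.~Differential Geom.~{\bf 4} (1970), 169--185.

\bibitem{ET}
Y.~M.~Eliashberg and W.~P.~Thurston, {\sl Confoliations}, Univ.~Lecture Series vol.~13, Amer.~Math.~Soc.~1998.

\bibitem{EF}
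J.~B.~Etnyre and T.~Fuller, {\em Realizing $4$-manifolds as achiral Lefschetz fibrations}, Int.~Math.~Res.~Not.~2006, Art.~ID 70272.

\bibitem{FH}
P.~Foulon and B.~Hasselblatt, {\em Contact Anosov flows on hyperbolic $3$-manifolds}, Geom.~Topol.~{\bf 17} (2013), 1225--1252.

\bibitem{FW}
J.~Franks and R.~Williams, {\em Anomalous Anosov flows}, in {\sl Global theory of dynamical systems}, Lecture Notes in Math.~819, Springer 1980, 158--174.

\bibitem{Fr}
D.~Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology {\bf 22} (1983), 299--303.

\bibitem{Ge}
H.~Geiges, {\sl An introduction to contact topology}, Cambridge Univ.~Press 2008.

\bibitem{GG}
E.~Giroux and N.~Goodman, {\em On the stable equivalence of open books in three-manifolds}, Geom.~Topol.~{\bf 10} (2006), 97--114.

\bibitem{HT}
M.~Handel and W.~P.~Thurston, {\em Anosov flows on new three manifolds}, Invent.~Math.~{\bf 59} (1980), 95--103.

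\bibitem{Ka}
A.~Katok, {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ.~Math.~IHES {\bf 51} (1980), 137--173.

\bibitem{KV}
D.~Kotschick and T.~Vogel, {\em Engel structures and weakly hyperbolic flows on four-manifolds}, arXiv:1610.04001.

\bibitem{Kr}
M.~Kreck, {\em Surgery and duality}, Ann.~of Math.~{\bf 149} (1999), 707--754.

\bibitem{M1}
Y.~Mitsumatsu, {\em Anosov flows and non-Stein symplectic manifolds}, Ann.~Inst.~Fourier {\bf 45} (1995), 1407--1421.

\bibitem{M2}
Y.~Mitsumatsu, {\em Foliations and contact structures on $3$-manifolds}, in {\sl Foliations: geometry and dynamics}, World Scientific 2002, 75--125.

\bibitem{M3}
Y.~Mitsumatsu, {\em Geometry and dynamics of Engel structures}, arXiv:1804.09471.

\bibitem{PV}
\'A.~del Pino and T.~Vogel, {\em The Engel--Lutz twist and overtwisted Engel structures}, arXiv:1712.09286.

\bibitem{PS}
T.~Pinsky and F.~Salmoiraghi, {\em New Anosov flows via bicontact structures}, arXiv:2603.22250.

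\bibitem{Vo}
T.~Vogel, {\em Existence of Engel structures}, Ann.~of Math.~{\bf 169} (2009), 79--137.

\end{thebibliography}

\end{document}
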